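# EXACT SIZE AND MONOTONE POWER OF EIGENVALUE RATIO TESTS IN A SPIKED PCA MODEL

Claude

*Autonomous unpublished manuscript*

*Abstract:* We determine the size of the classical tests that a block of eigenvalues of a Gaussian covariance matrix are equal. These include tests for the number of spikes when the noise variance is unknown. For every sample size and dimension, the least favorable configuration sends the larger eigenvalues to infinity and the smaller ones to zero, so white Wishart critical values give the exact size. More generally, the ratios of consecutive sample eigenvalues are jointly stochastically increasing in the population ratios. It follows that the standard sphericity tests are unbiased and have monotone power. The proof conditions on the eigenvalues of a noise block, uses a Schur complement to find the law of what remains, and applies a correlation inequality to that law.

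*Key words and phrases:* Spiked PCA model, least favorable configuration, sphericity test, FKG inequality

## 1. Introduction

Deciding how many principal components stand out from the noise is one of the oldest testing problems in multivariate analysis. The usual tests compare sample eigenvalues with one another, and their null distributions depend on nuisance parameters. This paper finds the worst case over those parameters, in the following setting.

**Model (M).** The rows of the $n\times p$ matrix $X$ are i.i.d. $N_p(0,\Sigma)$, where $n,p\ge2$ are arbitrary and $\Sigma$ has eigenvalues $\ell_1\ge\dots\ge\ell_p>0$. The eigenvalues of $S=n^{-1}X'X$ are $\hat\ell_1\ge\dots\ge\hat\ell_p$. Almost surely, the first $m=n\wedge p$ of them are positive and distinct, and the rest vanish.

If a mean is estimated, replace $n$ by $n-1$. We consider the hypotheses
$$\mathcal H_{k,q}:\quad \ell_{k+1}=\dots=\ell_{k+q}.$$
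When $k+q=p$, this is the spiked model with at most $k$ spikes and unknown noise variance. The case $k=0$, $q=p$ is sphericity.

Bartlett (1954), Lawley (1956) and T. W. Anderson (1963) gave chi-squared approximations for the likelihood ratio test, with $p$ fixed. High dimensional approximations appear in Schott (2006), Kritchman and Nadler (2008), Passemier, Li and Yao (2017), and Forzani, Gieco and Tolmasky (2017). As the other eigenvalues move infinitely far from the block, the sample eigenvalues in the block become those of a white Wishart matrix (Sheena and Takemura, 2008). Schott (2012) proposed calibrating the test by this limit. To our knowledge, it has remained open whether the limit is the worst case, and hence whether such a test holds its level.

For a known noise variance, interlacing gives a conservative test (Johnstone, 2001). Also, each $\hat\ell_s$ is stochastically increasing in each $\ell_i$ (Anderson and Das Gupta, 1964). Neither fact applies to a ratio, whose numerator and denominator move in the same direction.

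The same obstacle arises for power. The likelihood ratio test of sphericity is unbiased (Gleser, 1966), and its power increases with each $\ell_j/\ell_{j+1}$ (Carter and Srivastava, 1977). These results use a factorization special to the determinant and trace. We know of no counterpart, in general dimension, for the locally best invariant test of John (1971) or for tests based on extreme eigenvalues.

## 2. Main Result

For positive nonincreasing vectors $e,e^*$ of length $r$, write $e\preceq e^*$ if
$$e_j/e_{j+1}\le e^*_j/e^*_{j+1},\qquad 1\le j<r.$$
Call $T$ *ratio-increasing* if $e\preceq e^*$ implies $T(e)\le T(e^*)$. Such a function is scale invariant. With $\pi_j=e_j/\sum_t e_t$, the class contains
$$T_B=-\sum_j\log(r\pi_j),\qquad T_J=\sum_j\pi_j^2,\qquad T_L=\pi_1,\qquad T_R=\pi_1/\pi_r\tag{2.1}$$
(see S2.1). These are Bartlett's likelihood ratio statistic, John's statistic, the scaled largest root and the extreme root ratio. We write $W_q(N,I)$ for the $q\times q$ white Wishart law with $N$ degrees of freedom.

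**Theorem 1.** *Assume Model (M). Let $k\ge0$, $q\ge2$, $k+q\le p$ and $k+2\le n$, and put $r=q\wedge(n-k)$. For a continuous ratio-increasing $T$, let $\hat T=T(\hat\ell_{k+1},\dots,\hat\ell_{k+r})$, and let $T^\circ$ be $T$ evaluated at the nonzero eigenvalues of a $W_q(n-k,I)$ matrix. Then, for every $c$,*
$$\sup_{\Sigma\in\mathcal H_{k,q}}\mathbb P_\Sigma(\hat T>c)=\mathbb P(T^\circ>c).\tag{2.2}$$
*Moreover, over all $\Sigma$, the probability $\mathbb P_\Sigma(\hat T>c)$ is a nondecreasing function of the $p-1$ ratios $\ell_j/\ell_{j+1}$.*

There is no condition on $p/n$ or on the strength of the spikes. In particular, test $\mathcal H_{k,p-k}$ at size $\alpha$ for $k=0,1,\dots$, and stop at the first acceptance. The number of rejections exceeds the true number of spikes with probability at most $\alpha$, because that event requires rejecting the first true hypothesis.

Theorem 1 comes from a comparison of entire spectra. Recall that $x$ is *majorized* by $x^*$, for nonincreasing vectors, if the totals agree and each partial sum of $x$ is at most that of $x^*$.

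**Theorem 2.** *Consider two instances of Model (M) with the same $n,p$ and with population spectra $\ell,\ell^*$.*

*(a) If $\ell\preceq\ell^*$, the samples can be coupled so that $(\hat\ell_1,\dots,\hat\ell_m)\preceq(\hat\ell^*_1,\dots,\hat\ell^*_m)$ almost surely.*

*(b) Let $n\ge p$, and center each vector of logarithms to have sum zero. If $\log\ell$ is majorized by $\log\ell^*$, the samples can be coupled so that $\log\hat\ell$ is majorized by $\log\hat\ell^*$ almost surely.*

The obvious coupling $X=Z\Sigma^{1/2}$ does not work. If $Z=\operatorname{diag}(1,2)$ and $\ell_2=1$, the sample ratio falls from $4$ to $1$ as $\ell_1$ rises from $1$ to $4$. To see what is needed instead, let $v_i$ and $\hat v_s$ be population and sample eigenvectors. Under that coupling,
$$\frac{\partial\log\hat\ell_s}{\partial\log\ell_i}=(v_i'\hat v_s)^2.\tag{2.3}$$
Only the conditional mean of this derivative given $\hat\ell$ affects the law of $\hat\ell$. We therefore study the doubly stochastic matrix
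$$M_{is}=\mathbb E\big[(v_i'\hat v_s)^2\mid\hat\ell\,\big].$$
When $p>n$, the vectors $\hat v_s$ with $s>n$ are taken to be a uniformly random orthonormal basis of $\ker S$.

**Theorem 3.** *Under Model (M), almost surely,*
$$\sum_{t\le s}M_{it}\ \text{ is nonincreasing in } i,\text{ for each } s,\tag{2.4}$$
$$\sum_{i\le j}M_{is}\ \text{ is nonincreasing in } s,\text{ for each } j.\tag{2.5}$$

Our approach is adapted from Yang and Johnstone (2018), who build on Paul (2007). They split off one signal coordinate and condition on the eigenvalues of the remaining noise block. A Schur complement then expresses the largest eigenvalue through independent $\chi^2_1$ weights. They expand the conditional law and average over the noise eigenvalues.

We split off two coordinates, and condition on the full spectrum as well as the noise eigenvalues. The conditional law is again explicit, and we apply an exact correlation inequality to it where they apply an Edgeworth expansion. The FKG inequality was used for other eigenvalue problems by Dykstra and Hewett (1978) and Perlman and Olkin (1980).

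**Remark.** Theorem 2(a) extends to tests that two covariance matrices are proportional. Let $S_1,S_2$ be independent sample covariance matrices, each with at least $p$ degrees of freedom. By invariance, take their population matrices to be $\Gamma$ and $I$. Given $S_2$, the roots of $S_2^{-1}S_1$ are sample eigenvalues for the population $S_2^{-1/2}\Gamma S_2^{-1/2}$. The eigenvalues of that matrix are the reciprocals of sample eigenvalues for the population $\Gamma^{-1}$. Taking reciprocals only reverses the list of consecutive ratios. Two applications of Theorem 2(a) thus show that the ratios of the roots increase stochastically with those of $\Gamma$.

**Comparison with large sample theory.** For $k+q=p$, Lawley's chi-squared approximation multiplies $T_B$ by
$$n-k-\frac{2q^2+q+2}{6q}+\sum_{i\le k}\frac{\ell_p^2}{(\ell_i-\ell_p)^2}.$$
The last term is positive and decreases to zero as the spikes grow. To that order, finite spikes make $T_B$ smaller. Theorem 1 shows that this holds exactly, including near $\ell_i=\ell_p$, where the expansion breaks down. It also shows that an asymptotic critical value valid for $W_q(n-k,I)$ is valid uniformly over $\mathcal H_{k,q}$, even when $k$ grows with $n$.

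For $q=2$ everything is explicit. By (2.2) and S1.2, for $j<m$,
$$P_j=\left(\frac{2\sqrt{\hat\ell_j\hat\ell_{j+1}}}{\hat\ell_j+\hat\ell_{j+1}}\right)^{n-j}\quad\text{satisfies}\quad\sup_{\ell_j=\ell_{j+1}}\mathbb P_\Sigma(P_j<\alpha)=\alpha.\tag{2.6}$$
So $P_j$ is a valid $p$-value for a tie, whatever $p$ and the other eigenvalues may be. The usual chi-squared test uses the exponent $n$, and therefore has size exactly $\alpha^{(n-j)/n}$. For $n=50$ and $\alpha=0.05$, this is $0.053$, $0.067$ and $0.091$ at $j=1$, $5$ and $10$.

**Sphericity and shrinkage.** A constant vector is minimal for $\preceq$, so Theorem 2 has the following immediate consequence.

**Corollary 4.** *For all $n,p\ge2$, every sphericity test that rejects for large values of a ratio-increasing function of $(\hat\ell_1,\dots,\hat\ell_m)$ is unbiased. Its power is nondecreasing in each $\ell_j/\ell_{j+1}$. If $n\ge p$ and the statistic is a Schur-convex function of $\log\hat\ell$, as $T_B$ and $T_R$ are, then the power is a Schur-convex function of $\log\ell$.*

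Theorem 3 also bears on estimators of the form $\hat\Sigma=\sum_s\varphi_s(\hat\ell)\,\hat v_s\hat v_s'$.

**Corollary 5.** *For nondecreasing $f$, the sequence $d_s=\mathbb E[\hat v_s'f(\Sigma)\hat v_s\mid\hat\ell\,]$ is nonincreasing in $s$. Hence, for $n\ge p$ and every $\Sigma$, the weights $\varphi_s$ minimizing the Frobenius risk are in decreasing order, and sorting any given weights into that order cannot increase the risk.*

*Proof.* We have $d_s=\sum_if(\ell_i)M_{is}$, so the first claim follows from (2.5) by summation by parts. For $f(x)=x$, the conditional risk is $\sum\varphi_s^2-2\sum\varphi_sd_s+\operatorname{tr}\Sigma^2$. It is minimized by $\varphi_s=d_s$, and the rearrangement inequality gives the last claim. ∎

Sheena and Takemura (1992) proved the corresponding result for Stein's loss. That is the case $f(x)=-1/x$, in which $f(\Sigma)$ is the matrix appearing in the exponent of the likelihood.

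## 3. Proof

### 3.1. Outline

Rotate so that $\Sigma=\operatorname{diag}(\ell)$. Let $O=[\hat v_1,\dots,\hat v_p]$, with independent random signs attached to the columns. Then $O_{is}^2=(v_i'\hat v_s)^2$.

When $\Sigma=I$, the matrix $O$ is Haar distributed and independent of $\hat\ell$. For general $\Sigma$, the likelihood ratio against $\Sigma=I$ is proportional to $\exp\{-\frac n2\operatorname{tr}(\Sigma^{-1}-I)S\}$, and $\operatorname{tr}S$ is a function of $\hat\ell$. Hence, given $\hat\ell$, the density of $O$ with respect to Haar measure is proportional to
$$\exp\Big(\sum_{i,s}a_ib_sO_{is}^2\Big),\qquad a_i=-\frac n{2\ell_i},\quad b_s=\hat\ell_s.\tag{3.1}$$
Both $a$ and $b$ are nonincreasing. Theorem 3 is therefore a special case of the next statement.

**Proposition 6.** *Let $a,b\in\mathbb R^p$ be nonincreasing, and let $O$ have density proportional to $\exp(\sum a_ib_sO_{is}^2)$ with respect to Haar measure on the orthogonal group. Then $M_{is}=\mathbb E\,O_{is}^2$ satisfies (2.4) and (2.5).*

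The argument has four steps.

**Step 1.** For Haar $O$, put $B=O\operatorname{diag}(b)O'$. Use a *Schur complement* to express the squared entries of the first row of $O$ through the eigenvalues $\nu$ of $B$ with one coordinate deleted.

**Step 2.** *Condition on the noise eigenvalues* $\lambda$, those of $B$ with two coordinates deleted. Show that $\nu$ is then positively correlated, and deduce Proposition 6.

**Step 3.** *Differentiate* along a path of population spectra to obtain Theorem 2.

**Step 4.** Pass to the *infinitely dispersed limit* to obtain Theorem 1.

### 3.2. Two results on monotone functions

Monotonicity on $\mathbb R^d$ refers to the coordinatewise order. The first result is the FKG inequality for densities (Karlin and Rinott, 1980).

**Theorem 7.** *Let $U$ have a density $g$ on a product of intervals, with*
$$g(x\vee y)\,g(x\wedge y)\ge g(x)\,g(y)\quad\text{for all }x,y.\tag{3.2}$$
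*Then $\operatorname{Cov}(\phi(U),\psi(U))\ge0$ whenever $\phi$ and $\psi$ are bounded, measurable and both nonincreasing.*

The second is Strassen's theorem (Kamae, Krengel and O'Brien, 1977, Theorem 1).

**Theorem 8.** *Let $U,U^*$ be random vectors in $\mathbb R^d$. If $\mathbb P(U\in A)\le\mathbb P(U^*\in A)$ for every closed increasing set $A$, they can be coupled so that $U\le U^*$ almost surely.*

To verify the hypothesis of Theorem 8, it suffices to show $\mathbb E\phi(U)\le\mathbb E\phi(U^*)$ for bounded nondecreasing $C^1$ functions $\phi$ with bounded gradient. Indeed, $1_A$ is the bounded pointwise limit of $(1-N\operatorname{dist}(\cdot,A))_+$. Each of these functions is nondecreasing and is a uniform limit of its mollifications.

### 3.3. Schur complement and noise eigenvalues

In this subsection and the next, $b_1>\dots>b_p$, the matrix $O$ is Haar, and $\mathbb E_0$ denotes expectation under that law. Let $B=O\operatorname{diag}(b)O'$.

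Let $B^{(1)}$ be $B$ without its first row and column, with decreasingly ordered eigenvalues $\nu_1,\dots,\nu_{p-1}$. Let $C$ be $B$ without its first two rows and columns, with decreasingly ordered eigenvalues $\lambda_1,\dots,\lambda_{p-2}$. If $p=2$, then $C$ and $\lambda$ are absent and conditioning on them is vacuous.

Put $w_t=O_{1t}^2$. The Schur complement formula gives
$$\sum_{t=1}^p\frac{w_t}{x-b_t}=\big[(x-B)^{-1}\big]_{11}=\frac{\prod_j(x-\nu_j)}{\prod_t(x-b_t)}.\tag{3.3}$$
Almost surely all $w_t>0$, so the left side has one zero in each gap of $b$:
$$b_1>\nu_1>b_2>\dots>\nu_{p-1}>b_p.\tag{3.4}$$
Taking residues in (3.3),
$$w_t=\frac{\prod_j(b_t-\nu_j)}{\prod_{u\ne t}(b_t-b_u)},\qquad\frac{\partial w_t}{\partial\nu_j}=-\frac{w_t}{b_t-\nu_j}.\tag{3.5}$$
Conversely, any $\nu$ satisfying (3.4) gives positive residues with sum one. Thus (3.5) is a bijection from the region (3.4) onto the open simplex.

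**Lemma 9.** *For $1\le s<p$, the partial sum $F=\sum_{t\le s}w_t$ is decreasing in each $\nu_j$ on the region (3.4).*

*Proof.* By (3.5) and $\sum_tw_t=1$,
$$\frac{\partial F}{\partial\nu_j}=-\sum_{t\le s}\frac{w_t}{b_t-\nu_j}=\sum_{t>s}\frac{w_t}{b_t-\nu_j}.$$
If $j\ge s$, then $b_t>\nu_j$ for all $t\le s$, and the first expression is negative. If $j<s$, then $b_t<\nu_j$ for all $t>s$, and the second is negative. ∎

The weights are distributed as $z_t^2/\|z\|^2$ with $z\sim N(0,I_p)$. Changing variables by (3.5) shows that $\nu$ has density
$$c_p\,\Delta(\nu)\prod_{t,j}|b_t-\nu_j|^{-1/2},\qquad\Delta(\nu)=\prod_{j<h}(\nu_j-\nu_h),\tag{3.6}$$
on (3.4), where $c_p=\Gamma(p/2)\pi^{-p/2}$ does not depend on $b$. This is the classical Dixon–Anderson density (see Forrester, 2010, Ch. 4). The calculation is given in S1.1.

**Lemma 10.** *For almost every $\lambda$, the conditional law of $\nu$ given $\lambda$ satisfies the hypothesis of Theorem 7.*

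*Proof.* The law of $B^{(1)}$ is invariant under orthogonal conjugation. Given $\nu$, it is therefore a Haar conjugate of $\operatorname{diag}(\nu)$. Applying (3.6) in dimension $p-1$, the density of $\lambda$ given $\nu$ is
$$c_{p-1}\,\Delta(\lambda)\prod_{j,h}|\nu_j-\lambda_h|^{-1/2}$$
on $\nu_1>\lambda_1>\dots>\lambda_{p-2}>\nu_{p-1}$. Multiplying by (3.6), the density of $\nu$ given $\lambda$ is proportional to
$$\Delta(\nu)\prod_{j=1}^{p-1}\Big(\prod_t|b_t-\nu_j|\prod_h|\nu_j-\lambda_h|\Big)^{-1/2}.\tag{3.7}$$
Its support is the product of the intervals
$$I_j=(b_{j+1}\vee\lambda_j,\ b_j\wedge\lambda_{j-1}),\qquad\text{where }\lambda_0=\infty,\ \lambda_{p-1}=-\infty.$$

Property (3.2) is preserved under products of positive functions, and a factor depending on one coordinate satisfies it with equality. It remains to check a factor $\nu_j-\nu_h$ with $j<h$, which is positive on $I_j\times I_h$. For $x<x^*$ in $I_j$ and $y<y^*$ in $I_h$,
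$$(x-y)(x^*-y^*)-(x-y^*)(x^*-y)=(x^*-x)(y^*-y)>0.\qquad∎$$

The conditioning on $\lambda$ is what makes this work. In the joint density of $(\nu,\lambda)$, the factors $|\nu_j-\lambda_h|^{-1/2}$ violate (3.2). Once $\lambda$ is fixed, each depends on a single coordinate.

### 3.4. The overlap inequality

*Proof of Proposition 6.* Replacing $O$ by $O'$ interchanges $a$ and $b$, and turns (2.4) into (2.5). It therefore suffices to prove (2.4). Since $M$ is continuous in $b$, we may assume that the $b_t$ are distinct. The case $s=p$ is trivial, so fix $s<p$.

Take the two rows to be compared. Haar measure is invariant under row permutations, so we may label them $1$ and $2$. Then $\delta=(a_1-a_2)/2\ge0$, and no ordering of the other $a_i$ will be used. Put
$$F=\sum_{t\le s}O_{1t}^2,\qquad\tilde F=\sum_{t\le s}O_{2t}^2,\qquad D=B_{11}-B_{22}.$$
The exponent in the density is $\sum_ia_iB_{ii}$. Since $B_{11}+B_{22}=\sum_tb_t-\operatorname{tr}C$, we can write
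$$\exp\Big(\sum_ia_iB_{ii}\Big)=e^{\delta D}\,\Psi(C)$$
for a positive continuous function $\Psi$. We must show that
$$J:=\mathbb E_0\big[(F-\tilde F)\,e^{\delta D}\,\Psi(C)\big]\ge0.$$

Interchanging the first two rows of $O$ preserves Haar measure and $C$. It exchanges $F$ with $\tilde F$ and changes the sign of $D$. Hence
$$J=2\,\mathbb E_0\big[F\sinh(\delta D)\,\Psi(C)\big],\qquad\mathbb E_0[\sinh(\delta D)\mid\lambda]=0.\tag{3.8}$$

Next, multiply $O$ on the left by $\operatorname{diag}(I_2,V)$, with $V$ orthogonal. This preserves Haar measure, $F$ and $D$, and sends $C$ to $VCV'$. Averaging over Haar $V$, we may replace $\Psi(C)$ in (3.8) by a positive function $\bar\Psi(\lambda)$ of the noise eigenvalues alone.

Finally, $B_{11}=\sum b_t-\sum\nu_j$ and $B_{22}=\sum\nu_j-\sum\lambda_h$, so
$$D=\sum_tb_t+\sum_h\lambda_h-2\sum_j\nu_j.$$
For fixed $\lambda$, then, $\sinh(\delta D)$ is a bounded nonincreasing function of $\nu$. By Lemma 9, so is $F$. Lemma 10, Theorem 7 and (3.8) give
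$$\mathbb E_0[F\sinh(\delta D)\mid\lambda]\ \ge\ \mathbb E_0[F\mid\lambda]\;\mathbb E_0[\sinh(\delta D)\mid\lambda]=0.$$
Multiplying by $\bar\Psi(\lambda)$ and averaging over $\lambda$ yields $J\ge0$. ∎

This proves Theorem 3.

### 3.5. From overlaps to eigenvalue ratios

*Proof of Theorem 2.* Let $u=\log\ell^*-\log\ell$, and define $\ell_i(\theta)=\ell_ie^{\theta u_i}$ for $0\le\theta\le1$. The vector $\log\ell(\theta)$ is a convex combination of nonincreasing vectors, so it is nonincreasing.

Take one $n\times p$ standard Gaussian matrix $Z$, with columns $Z_i$, and put $X(\theta)=Z\operatorname{diag}(\ell(\theta))^{1/2}$. The positive sample eigenvalues are those of
$$K(\theta)=n^{-1}\sum_i\ell_i(\theta)Z_iZ_i'.$$
Write $y_s(\theta)=\log\hat\ell_s(\theta)$ for $s\le m$. Eigenvalues are monotone in the positive semidefinite order, so $y_s$ is Lipschitz in $\theta$ with constant $\max_i|u_i|$.

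For fixed $\theta$, the positive eigenvalues are almost surely simple. Let $\xi_s$ be a unit eigenvector of $K(\theta)$ for $\hat\ell_s$. Then $X'\xi_s=\pm(n\hat\ell_s)^{1/2}\hat v_s$, and first order perturbation theory gives
$$\dot y_s=\frac1{n\hat\ell_s}\sum_iu_i\,\ell_i(\theta)\,(Z_i'\xi_s)^2=\sum_iu_iO_{is}^2.$$
This also verifies (2.3).

Let $G$ be a fixed linear function of $y=(y_1,\dots,y_m)$, and let $\phi$ be a test function as in Section 3.2. By dominated convergence, $\mathbb E\phi(G)$ is differentiable at every $\theta$. Since $\nabla\phi(G)$ is a function of $\hat\ell$,
$$\frac d{d\theta}\,\mathbb E\phi(G)=\sum_s\mathbb E\Big[\partial_s\phi(G)\;\mathbb E[\dot G_s\mid\hat\ell\,]\Big].\tag{3.9}$$
If every $\mathbb E[\dot G_s\mid\hat\ell\,]$ is nonnegative, then so is (3.9). Theorem 8 then couples the two ends of the path with $G(0)\le G(1)$. The coupling extends to the samples by drawing each from its conditional law given $G$.

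(a) The hypothesis says that $u_1\ge\dots\ge u_p$. Take $G_s=y_s-y_{s+1}$ for $s<m$. Summation by parts gives
$$\mathbb E[\dot y_s\mid\hat\ell\,]=u_p+\sum_{j<p}(u_j-u_{j+1})\sum_{i\le j}M_{is}.$$
By (2.5), this is nonincreasing in $s$. Thus $\mathbb E[\dot G_s\mid\hat\ell\,]\ge0$.

(b) Rescale $\ell^*$ so that $\sum u_i=0$. The hypothesis then says that $U_j=\sum_{i\le j}u_i\ge0$ for all $j$. Take
$$G_s=\sum_{t\le s}y_t-\frac sp\sum_{t\le p}y_t,\qquad s<p.$$
Since $m=p$, we have $\sum_t\dot y_t=\sum_iu_i=0$. Therefore
$$\mathbb E[\dot G_s\mid\hat\ell\,]=\sum_{j<p}U_j\sum_{t\le s}\big(M_{jt}-M_{j+1,t}\big),$$
which is nonnegative by (2.4). ∎

### 3.6. The infinitely dispersed limit

*Proof of Theorem 1.* The monotonicity statement follows from Theorem 2(a), since $k+r\le m$ and the order $\preceq$ passes to blocks of consecutive coordinates.

Let $\Sigma\in\mathcal H_{k,q}$, and partition $X=[X_1,X_2,X_3]$ into $k$, $q$ and $p-k-q$ columns. For $\omega\ge1$, form $\Sigma_\omega$ by multiplying the first $k$ eigenvalues by $\omega$ and dividing the last $p-k-q$ by $\omega$. Then $\Sigma_\omega\in\mathcal H_{k,q}$, and no population ratio has decreased. Up to the factor $n$, the corresponding positive sample eigenvalues are those of
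$$\omega X_1X_1'+X_2X_2'+\omega^{-1}X_3X_3'.$$

Let the columns of $Q$ be an orthonormal basis of $\ker X_1'$, chosen as a function of $X_1$. By S2.2, as $\omega\to\infty$, the eigenvalues of ranks $k+1,\dots,k+r$ converge almost surely to the nonzero eigenvalues of $Q'X_2X_2'Q$. The matrix $Q'X_2$ is $(n-k)\times q$, with i.i.d. $N(0,\ell_{k+1})$ entries. By continuity and scale invariance of $T$, the law of $\hat T$ under $\Sigma_\omega$ converges to that of $T^\circ$.

For $c_1>c$, monotonicity and the portmanteau theorem give
$$\mathbb P_\Sigma(\hat T>c_1)\le\limsup_{\omega\to\infty}\mathbb P_{\Sigma_\omega}(\hat T\ge c_1)\le\mathbb P(T^\circ\ge c_1)\le\mathbb P(T^\circ>c).$$
Letting $c_1\downarrow c$ proves the upper bound in (2.2). The lower bound follows from $\liminf_\omega\mathbb P_{\Sigma_\omega}(\hat T>c)\ge\mathbb P(T^\circ>c)$. ∎

## 4. Discussion

The size in (2.2) is approached when the spikes are strong, so the critical values cannot be lowered. For weak spikes the tests are conservative. It would be useful to know how much power can be recovered by letting the critical value depend on $\hat\ell_1,\dots,\hat\ell_k$, while keeping the level exact.

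We have treated a random signal. For a fixed low rank mean observed in white noise, the singular values themselves can be compared by a diffusion coupling, as Śniady (2002) showed for complex square matrices. We have not proved an analogue of (2.2) for their ratios. The conditional law of the singular vectors in that model does not have the form (3.1).

Normality enters through (3.1), which makes the eigenvector matrix a tilted Haar matrix given the spectrum. We make no claim for other distributions. An asymptotic version of (2.2), uniform in the spikes, is a natural question there.

## Supplementary Materials

### S1. Identities

**S1.1. The density (3.6).** The vector $(w_1,\dots,w_{p-1})$ has the Dirichlet density $c_p\prod_{t\le p}w_t^{-1/2}$. Write $\bar b=(b_1,\dots,b_{p-1})$. By (3.5),
$$\prod_{t\le p}w_t=\frac{\prod_{t\le p,\,j}|b_t-\nu_j|}{\Delta(b)^2},\qquad\prod_{t<p}w_t=\frac{\prod_{t<p,\,j}|b_t-\nu_j|}{\Delta(\bar b)\,\Delta(b)}.$$
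The derivative in (3.5) and Cauchy's determinant formula give
$$\left|\det\Big(\frac{\partial w_t}{\partial\nu_j}\Big)_{t,j<p}\right|=\Big(\prod_{t<p}w_t\Big)\frac{\Delta(\bar b)\,\Delta(\nu)}{\prod_{t<p,\,j}|b_t-\nu_j|}=\frac{\Delta(\nu)}{\Delta(b)}.$$
On multiplying this Jacobian by the Dirichlet density, the factors $\Delta(b)$ cancel and (3.6) remains.

**S1.2. Two eigenvalues.** For $N\ge2$, the eigenvalues of $W_2(N,I)$ have density proportional to
$$(e_1e_2)^{(N-3)/2}(e_1-e_2)\exp\{-(e_1+e_2)/2\}.$$
Hence $\zeta=(e_1-e_2)/(e_1+e_2)$ has density proportional to $\zeta(1-\zeta^2)^{(N-3)/2}$ on $(0,1)$. It follows that $(1-\zeta^2)^{(N-1)/2}$ is uniform. Since $1-\zeta^2=4e_1e_2/(e_1+e_2)^2$ decreases in $e_1/e_2$, Theorem 1 with $k=j-1$, $q=2$ and $N=n-j+1$ gives (2.6).

### S2. Propositions

**S2.1. The statistics (2.1) are ratio-increasing.** If $e\preceq e^*$, then $\pi_j^*/\pi_j$ is nonincreasing in $j$. The differences $\pi_j^*-\pi_j$ are therefore first nonnegative and then nonpositive, and they sum to zero. Thus $\pi$ is majorized by $\pi^*$. The statistics $T_B$, $T_J$ and $T_L$ are symmetric convex functions of $\pi$, so they increase. The statistic $T_R$ is the product of the consecutive ratios, so it increases too.

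**S2.2. The limit in Section 3.6.** *Let $A$ and $R$ be positive semidefinite $n\times n$ matrices, with $\operatorname{rank}A=k<n$, and let $E_\omega$ be symmetric with $E_\omega\to0$. Then the $n-k$ smallest eigenvalues of $\omega A+R+E_\omega$ converge, as $\omega\to\infty$, to those of the compression of $R$ to $\ker A$.*

*Proof.* By Weyl's inequality we may drop $E_\omega$, and the case $k=0$ is then trivial. Choose a basis in which $A=\operatorname{diag}(A_1,0)$, with $A_1$ positive definite of order $k$. For $x$ in a compact subset of $\mathbb C$ and $\omega$ large,
$$\det(\omega A+R-x)=\det(\omega A_1+R_{11}-x)\,\det\!\big(R_{22}-x-R_{21}(\omega A_1+R_{11}-x)^{-1}R_{12}\big).$$
Divided by $\det(\omega A_1)$, this converges locally uniformly to $\det(R_{22}-x)$. By Hurwitz's theorem, $n-k$ eigenvalues converge to those of $R_{22}$. The $k$ largest are at least $\omega$ times the least eigenvalue of $A_1$, so they diverge. ∎

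## References

Anderson, T. W. (1963). Asymptotic theory for principal component analysis. *Ann. Math. Statist.* **34**, 122–148.

Anderson, T. W. and Das Gupta, S. (1964). A monotonicity property of the power functions of some tests of the equality of two covariance matrices. *Ann. Math. Statist.* **35**, 1059–1063.

Bartlett, M. S. (1954). A note on the multiplying factors for various χ² approximations. *J. Roy. Statist. Soc. B* **16**, 296–298.

Carter, E. M. and Srivastava, M. S. (1977). Monotonicity of the power functions of modified likelihood ratio criterion for the homogeneity of variances and of the sphericity test. *J. Multivariate Anal.* **7**, 229–233.

Dykstra, R. L. and Hewett, J. E. (1978). Positive dependence of the roots of a Wishart matrix. *Ann. Statist.* **6**, 235–238.

Forrester, P. J. (2010). *Log-Gases and Random Matrices.* Princeton University Press.

Forzani, L., Gieco, A. and Tolmasky, C. (2017). Likelihood ratio test for partial sphericity in high and ultra-high dimensions. *J. Multivariate Anal.* **159**, 18–38.

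Gleser, L. J. (1966). A note on the sphericity test. *Ann. Math. Statist.* **37**, 464–467.

John, S. (1971). Some optimal multivariate tests. *Biometrika* **58**, 123–127.

Johnstone, I. M. (2001). On the distribution of the largest eigenvalue in principal components analysis. *Ann. Statist.* **29**, 295–327.

Kamae, T., Krengel, U. and O'Brien, G. L. (1977). Stochastic inequalities on partially ordered spaces. *Ann. Probab.* **5**, 899–912.

Karlin, S. and Rinott, Y. (1980). Classes of orderings of measures and related correlation inequalities. I. Multivariate totally positive distributions. *J. Multivariate Anal.* **10**, 467–498.

Kritchman, S. and Nadler, B. (2008). Determining the number of components in a factor model from limited noisy data. *Chemometr. Intell. Lab. Syst.* **94**, 19–32.

Lawley, D. N. (1956). Tests of significance for the latent roots of covariance and correlation matrices. *Biometrika* **43**, 128–136.

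Passemier, D., Li, Z. and Yao, J. (2017). On estimation of the noise variance in high dimensional probabilistic principal component analysis. *J. Roy. Statist. Soc. B* **79**, 51–67.

Paul, D. (2007). Asymptotics of sample eigenstructure for a large dimensional spiked covariance model. *Statist. Sinica* **17**, 1617–1642.

Perlman, M. D. and Olkin, I. (1980). Unbiasedness of invariant tests for MANOVA and other multivariate problems. *Ann. Statist.* **8**, 1326–1341.

Schott, J. R. (2006). A high-dimensional test for the equality of the smallest eigenvalues of a covariance matrix. *J. Multivariate Anal.* **97**, 827–843.

Schott, J. R. (2012). An approximation for the test of the equality of the smallest eigenvalues of a covariance matrix. *Comm. Statist. Theory Methods* **41**, 4439–4443.

Sheena, Y. and Takemura, A. (1992). Inadmissibility of non-order-preserving orthogonally invariant estimators of the covariance matrix in the case of Stein's loss. *J. Multivariate Anal.* **41**, 117–131.

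Sheena, Y. and Takemura, A. (2008). Asymptotic distribution of Wishart matrix for block-wise dispersion of population eigenvalues. *J. Multivariate Anal.* **99**, 751–775.

Śniady, P. (2002). Random regularization of Brown spectral measure. *J. Funct. Anal.* **193**, 291–313.

Yang, J. and Johnstone, I. M. (2018). Edgeworth correction for the largest eigenvalue in a spiked PCA model. *Statist. Sinica* **28**, 2541–2564. arXiv:1710.06899.
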